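\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Bad}{\mathbf{Bad}}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\title{Badly approximable sets and full dimension:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kristensen, Thorn and Velani gave general conditions under which the points of a compact metric measure space that keep away from a family of resonant sets form a set of full Hausdorff dimension. We give a short, self-contained proof of their main theorem in its general `rectangular' form. It constructs neither a Cantor set nor a limiting measure, and it does not use the mass distribution principle. Given a set of small dimension, we write down an integrable function that blows up on it. Following the rectangles on which this function has least average then leads to a badly approximable point outside the set.

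\medskip\noindent
\emph{Keywords:} badly approximable sets, Hausdorff dimension, resonant sets.\\
\emph{MSC:} 11J83, 28A78, 28A80.
\end{abstract}

\section{Introduction}

\subsection{The setting and the aim}

Fix a metric space $(X,d)$, a non-empty compact set $\Omega\subseteq X$ and a finite Borel measure $m$ carried by $\Omega$. We are given a countable family $\mathcal R=\{R_\alpha:\alpha\in J\}$ of \emph{resonant sets} $R_\alpha\subseteq X$, together with heights $\beta_\alpha>0$. Only finitely many $\alpha$ have height below any given bound. For an eventually decreasing function $\rho:\mathbb R^+\to\mathbb R^+$ that tends to zero, put
\[
\Bad^*(\mathcal R,\beta,\rho):=\{x\in\Omega:\ \exists\,\eta>0\text{ with }
d(x,R_\alpha)>\eta\,\rho(\beta_\alpha)\text{ for all }\alpha\in J\}.
\]
The model is the set $\Bad$ of badly approximable numbers, which has Hausdorff dimension one by a theorem of Jarn\'{\i}k \cite{Ja}. Kristensen, Thorn and Velani \cite{KTV} extended this to the sets $\Bad^*$, and further to sets defined by rectangles in place of balls. Our aim is a simpler proof of their main result, which is Theorem~\ref{general} below.

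The proof in \cite{KTV} builds a Cantor set, places a measure on it, estimates the measure of an arbitrary ball and applies the mass distribution principle. The shortest route that we know of in the literature goes through the dimension estimate for tree-like families of Kleinbock and Weiss \cite[Lemma 2.5]{KW1}, which generalizes results of McMullen \cite{Mc} and Urba\'nski \cite{U}. See \cite{KW2,W} for later frameworks of this type. That estimate is itself proved by constructing a measure on the limit set and applying the mass distribution principle.

The proof given here follows a single nested sequence of rectangles. It uses only the definition of Hausdorff dimension, the pigeonhole principle and compactness, and it is contained in \S\ref{prel} and \S\ref{proof}.

The closest precedent for the method lies outside Diophantine approximation. Working with binary sequences and building on an idea of Ville, Lutz \cite[Theorems 3.6 and 4.15]{L} turns efficient covers into a rescaled martingale, and then defeats it by always choosing the digit on which it is smaller. Greedy minimization of a potential is also the strategy of Erd\H{o}s and Selfridge \cite{ES}; for potentials in Schmidt-type games see \cite{BHNS}. What we add is the observation that the averages of one integrable function can replace the martingale in any metric space and over sets of any shape, and that this suffices for the whole theorem.

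\subsection{The conditions on the setting}

We write $B(c,r)$ for the closed ball with centre $c$ and radius $r>0$. The labels of the conditions are those of \cite{KTV}.

\begin{enumerate}
\item[(A)] There are $\delta,a,b,r_0>0$ such that $a r^\delta\le m(B(c,r))\le b r^\delta$ whenever $c\in\Omega$ and $r\le r_0$.
\item[(B)] For each sufficiently large $k$ there are positive numbers $\lambda^l(k)$ and $\lambda^u(k)$ with
\[
\lambda^l(k)\le \rho(k^n)/\rho(k^{n+1})\le\lambda^u(k)\qquad(n\ge1),
\]
and $\lambda^l(k)\to\infty$ as $k\to\infty$.
\end{enumerate}

\subsection{The result for balls}

Given $k>1$ and $\theta>0$, the symbol $\theta B_n$ stands for a set $\Omega\cap B(c,\theta\rho(k^n))$ with a specified centre $c\in\Omega$. Let
\[
J(n):=\{\alpha\in J: k^{n-1}\le\beta_\alpha<k^n\},\qquad
Z:=\Omega\cap\bigcup_{\alpha\in J}\overline{R_\alpha}.
\]
Call a ball $2\theta B_{n+1}$ with centre $c$ \emph{spoiled} if $d(c,R_\alpha)\le2\theta\rho(k^{n+1})$ for some $\alpha\in J(n+1)$.

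\begin{thm}[{\cite[Theorem 1]{KTV}}]\label{balls}
Assume (A) and (B), and let $0<\kappa_2<\kappa_1$. Suppose that for each sufficiently large $k$ there is $\theta>0$ with the following property. For all large $n$, every ball $\theta B_n$ contains a disjoint collection of at least $\kappa_1(\rho(k^n)/\rho(k^{n+1}))^\delta$ balls $2\theta B_{n+1}$, of which at most $\kappa_2(\rho(k^n)/\rho(k^{n+1}))^\delta$ are spoiled. If $\dim Z<\delta$, then
\[
\dim\Bad^*(\mathcal R,\beta,\rho)=\delta .
\]
\end{thm}

\noindent\textbf{Remark.} In \cite{KTV} the last hypothesis reads $\dim\bigcup_\alpha R_\alpha<\delta$. This implies $\dim Z<\delta$ when the resonant sets are closed, as they are in all the applications there. Closedness is used tacitly in \cite[\S4.4]{KTV}, where a point outside $R_\alpha$ is taken to be at positive distance from it. The example below shows that the statement is false without it.

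\subsection{The basic example: $\Bad$}

Take $X=\Omega=[0,1]$ with Lebesgue measure and $\rho(r)=r^{-2}$. The resonant sets are the points $p/q\in[0,1]$, with height $q$. For $k\ge6$ put $\theta=k^{-2}/4$ and $\ell=\theta k^{-2n}$.

An interval $\theta B_n$ has length between $\ell$ and $2\ell$. It therefore has room for $\lfloor k^2/5\rfloor\ge k^2/6$ disjoint intervals $2\theta B_{n+1}$ of length $4\ell k^{-2}$. Distinct rationals with denominators below $k^{n+1}$ are more than $4\ell$ apart, so at most one of these intervals is spoiled. Theorem~\ref{balls} applies with $\kappa_1=1/6$ and $\kappa_2=1/12$, and gives $\dim\Bad=1$.

Now adjoin one more resonant set, $\mathbb Q\cap[0,1]$, with height $1$. Its index lies in no $J(n+1)$ with $n\ge1$, so the counts are unchanged, and $\bigcup_\alpha R_\alpha$ is still countable. Yet $\Bad^*$ is now empty. This is why closures appear in the definition of $Z$.

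\section{The rectangular framework}

From now on $X=X_1\times\dots\times X_t$ is a product of metric spaces $(X_i,d_i)$, and $R_\alpha=R_{\alpha,1}\times\dots\times R_{\alpha,t}$. We take $d=\max_i d_i$. The other usual product metrics are bi-Lipschitz equivalent to this one and lead to the same results. The set $\Omega$ and the measure $m$ need not be products. The sets $J(n)$ and $Z$ are defined as before.

Let $\rho_1,\dots,\rho_t:\mathbb R^+\to\mathbb R^+$ be eventually decreasing functions that tend to zero. The set $\Bad^*=\Bad^*(\mathcal R,\beta,\rho_1,\dots,\rho_t)$ consists of those $x\in\Omega$ that, for some $\eta>0$, lie in none of the rectangular neighbourhoods
\[
\eta F_\alpha:=\{y\in X: d_i(y_i,R_{\alpha,i})\le\eta\,\rho_i(\beta_\alpha)\text{ for all }i\}\qquad(\alpha\in J).
\]

\subsection{The conditions on the framework}

For $c\in\Omega$ write $F(c;l_1,\dots,l_t):=\{y\in\Omega:d_i(y_i,c_i)\le l_i\text{ for all }i\}$.

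\begin{enumerate}
\item[(A*)] There is $\delta>0$ such that $\displaystyle\liminf_{r\to0}\frac{\log m(B(c,r))}{\log r}=\delta$ at every $c\in\Omega$.
\item[(B*)] Each $\rho_i$ satisfies (B). We use the same bounds $\lambda^l(k),\lambda^u(k)$ for all $i$, as we may.
\item[(C*)] There are $a,l_0>0$ such that $m(F(c';l_1,\dots,l_t))\ge a\,m(F(c;l_1,\dots,l_t))$ whenever $c,c'\in\Omega$ and $l_1,\dots,l_t\le l_0$.
\end{enumerate}
By (A*), every ball centred in $\Omega$ has positive measure, and hence so does every rectangle.

\subsection{The main theorem}

Let $\theta F_n$ stand for a rectangle $F(c;\theta\rho_1(k^n),\dots,\theta\rho_t(k^n))$ with a specified centre $c\in\Omega$. A rectangle $2\theta F_{n+1}$ with centre $c$ is \emph{spoiled} if there is $\alpha\in J(n+1)$ such that
\[
d_i(c_i,R_{\alpha,i})\le2\theta\rho_i(k^{n+1})\quad\text{for all }i.
\]

\begin{thm}[{\cite[Theorem 2]{KTV}}]\label{general}
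Assume (A*), (B*) and (C*), and let $0<\kappa_2<\kappa_1$. Suppose that for each sufficiently large $k$ there is $\theta>0$ with the following property. For all large $n$, every rectangle $\theta F_n$ contains a disjoint collection $\mathcal C(\theta F_n)$ of rectangles $2\theta F_{n+1}$ such that
\begin{align}
\#\,\mathcal C(\theta F_n)&\ \ge\ \kappa_1\,\frac{m(\theta F_n)}{m(\theta F_{n+1})},\label{many}\\
\#\{\text{spoiled members of }\mathcal C(\theta F_n)\}&\ \le\ \kappa_2\,\frac{m(\theta F_n)}{m(\theta F_{n+1})}.\label{few}
\end{align}
Here the denominators refer to any one rectangle $\theta F_{n+1}$, the same in both. Then $\dim(\Bad^*\cup Z)\ge\delta$. In particular, if $\dim Z<\delta$ then
\[
\dim\Bad^*(\mathcal R,\beta,\rho_1,\dots,\rho_t)\ge\delta .
\]
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}[(i)]
\item The statement in \cite{KTV} also assumes a doubling condition (D*) and a growth condition (E*). We need neither. The tree-like estimate of \cite{KW1} would dispense with them too, so the novelty claimed here lies in the proof.
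\item The count \eqref{few} is printed in \cite{KTV} with `for any $i$', and is verified in \S2.3 there with `for all $i$'. Our definition spoils the fewest rectangles, so Theorem~\ref{general} covers either reading. If closeness in a single coordinate is enough to spoil a rectangle, the proof below gives \eqref{far} for every $i$ at once. The theorem then holds for the set of points that keep away from $R_\alpha$ in every coordinate, with $Z$ replaced by the set of $x\in\Omega$ such that $x_i\in\overline{R_{\alpha,i}}$ for some $\alpha$ and $i$.
\end{enumerate}

The applications in \cite[\S5]{KTV} are made through Theorem~\ref{balls} and its extension to product measures, which we state next.

\begin{thm}[{\cite[Theorem 3]{KTV}}]\label{product}
Let $(\Omega,m)$ be the product of compact measure spaces $(\Omega_i,m_i)$, where $\Omega_i\subseteq X_i$ and $m_i$ satisfies (A) with exponent $\delta_i$. Put $\delta=\sum_i\delta_i$. Assume (B*), and assume that there are collections as in Theorem~\ref{general} with the ratio in \eqref{many} and \eqref{few} replaced by
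\[
P_n:=\prod_{i=1}^t\bigl(\rho_i(k^n)/\rho_i(k^{n+1})\bigr)^{\delta_i}.
\]
If $\dim Z<\delta$, then $\dim\Bad^*=\delta$.
\end{thm}

Theorem~\ref{balls} is the case $t=1$. To deduce Theorem~\ref{product} from Theorem~\ref{general}, take constants $a,b$ in (A) that serve for every $m_i$. For small $l_1,\dots,l_t$,
\[
a^t\prod_i l_i^{\delta_i}\le m(F(c;l_1,\dots,l_t))\le b^t\prod_i l_i^{\delta_i}.
\]
This gives (A*) and (C*), and also $P_n\ge(a/b)^t\,m(\theta F_n)/m(\theta F_{n+1})$ for large $n$. Delete the spoiled rectangles from each collection. What remains satisfies \eqref{many} with the constant $(\kappa_1-\kappa_2)(a/b)^t$, and satisfies \eqref{few} trivially. Hence $\dim\Bad^*\ge\delta$. In the other direction, the same measure estimate shows that a maximal $r$-separated subset of $\Omega$ has $O(r^{-\delta})$ points, so $\dim\Omega\le\delta$.

\section{Preliminaries}\label{prel}

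By the definition of Hausdorff dimension, if $s>\dim E$ then $E$ has countable covers by balls $B(y_j,r_j)$ with $\sum_j r_j^s$ as small as we please. The following lemma converts such covers into a function.

\begin{lem}
Assume (A*). Let $E\subseteq\Omega$ and $\epsilon>0$ satisfy $\dim E<\delta-\epsilon$. Then there is a Borel function $f:X\to[0,\infty]$ with $\int f\,dm<\infty$ such that, for every $x\in E$, there are arbitrarily small $r>0$ for which
\[
f\ge r^{-\epsilon}\quad\text{throughout }B(x,r).
\]
\end{lem}

\begin{proof}
Fix $s$ with $\dim E<s<\delta-\epsilon$. For each integer $p\ge1$ take a cover of $E$ by balls whose radii satisfy $\sum r^s<2^{-p}$, and merge these covers into one list $B(y_j,r_j)$. Then $\sum_j r_j^s<\infty$, and every point of $E$ lies in listed balls of arbitrarily small radius. Put
\[
f:=\sum_j r_j^{-\epsilon}\,\mathbf 1_{B(y_j,2r_j)},
\]
summing only over those $j$ with $m(B(y_j,2r_j))\le r_j^{s+\epsilon}$. Thus $\int f\,dm\le\sum_j r_j^s<\infty$.

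If $x\in E$ lies in $B(y_j,r_j)$, then
\[
B(x,r_j)\subseteq B(y_j,2r_j)\subseteq B(x,3r_j).
\]
Since $s+\epsilon<\delta$, condition (A*) at $x$ gives $m(B(x,3r))\le r^{s+\epsilon}$ for all small $r$. So, once $r_j$ is small, the index $j$ occurs in the sum, and $f\ge r_j^{-\epsilon}$ on $B(x,r_j)$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{proof}

The plan is to find nested rectangles that shrink to a point of $E:=\Bad^*\cup Z$, and along which the averages of $f$ grow more slowly than the Lemma permits.

Suppose that $\dim E<\delta-\epsilon$ for some $\epsilon>0$, and let $f$ be given by the Lemma. Put $\kappa:=a(\kappa_1-\kappa_2)$. Fix $k$ so large that the hypotheses apply and $\lambda:=\lambda^l(k)$ satisfies
\begin{equation}\label{choice}
\lambda>1\quad\text{and}\quad\kappa\lambda^\epsilon>1 .
\end{equation}
Let $\theta$ be the corresponding scaling factor. Fix $N\ge1$ so large that the collections $\mathcal C(\theta F_n)$ exist for $n\ge N$, and each $\theta\rho_i$ is decreasing and at most $l_0$ on $[k^N,\infty)$.

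\subsection{The nested rectangles}

Let $Q=\theta F_n$ with $n\ge N$. The \emph{children} of $Q$ are the rectangles $\theta F_{n+1}$ obtained by halving the unspoiled members of $\mathcal C(Q)$ about their centres. They are disjoint subsets of $Q$. By (C*) they are finite in number, and by \eqref{many}, \eqref{few} and (C*) their total measure is at least $\kappa\,m(Q)$.

Write $A(Q):=m(Q)^{-1}\int_Q f\,dm$, and let $Q'$ be a child of $Q$ with least average. Then
\[
A(Q)\,m(Q)\ \ge\sum_{\text{children }P}A(P)\,m(P)\ \ge\ A(Q')\,\kappa\,m(Q).
\]
Start from any rectangle $Q_N=\theta F_N$ and put $Q_{n+1}:=Q_n'$. This gives
\begin{equation}\label{slow}
A(Q_n)\le\kappa^{N-n}A(Q_N)<\infty\qquad(n\ge N).
\end{equation}
The sets $Q_n$ are non-empty, compact and nested, so they have a common point $x$.

\subsection{The common point lies in $E$}

If $\beta_\alpha\ge k^N$, then $\alpha\in J(n+1)$ for some $n\ge N$. The rectangle $Q_{n+1}$ is half of an unspoiled one, so its centre $c$ satisfies $d_i(c_i,R_{\alpha,i})>2\theta\rho_i(k^{n+1})$ for some $i$. As $x\in Q_{n+1}$, the triangle inequality and (B*) give
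\begin{equation}\label{far}
d_i(x_i,R_{\alpha,i})>\theta\rho_i(k^{n+1})\ge\frac{\theta}{\lambda^u(k)}\,\rho_i(k^n)\ge\frac{\theta}{\lambda^u(k)}\,\rho_i(\beta_\alpha).
\end{equation}
Only finitely many $\alpha$ have $\beta_\alpha<k^N$. Unless $x\in Z$, each of these has $d_i(x_i,R_{\alpha,i})>0$ for some $i$, and then one sufficiently small $\eta>0$ gives $x\notin\eta F_\alpha$ for all $\alpha\in J$. In either case $x\in E$.

\subsection{Completion of the proof}

By (B*) there is a constant $C>0$ such that $Q_n$ has diameter at most $C\lambda^{-n}$ for all $n\ge N$. Take a small $r$ with $f\ge r^{-\epsilon}$ on $B(x,r)$, and define $n\ge N$ by $C\lambda^{-n}\le r<C\lambda^{1-n}$. Then $Q_n\subseteq B(x,r)$, so by \eqref{slow}
\[
(C\lambda^{1-n})^{-\epsilon}\ \le\ r^{-\epsilon}\ \le\ A(Q_n)\ \le\ \kappa^{N-n}A(Q_N).
\]
Since $r$ can be arbitrarily small, we have
\[
(\kappa\lambda^\epsilon)^n\le(C\lambda)^\epsilon\kappa^NA(Q_N)
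\]
for arbitrarily large $n$. This contradicts \eqref{choice}. Therefore $\dim E\ge\delta$. The last assertion of the theorem follows because $\dim E=\max\{\dim\Bad^*,\dim Z\}$. \qed

\end{document}
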